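\documentclass[a4paper,11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[english]{babel}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Special almost complex structures on co-adjoint orbits:\\ short proofs and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Short proofs are given of Della Vedova's formula for the Chern-Ricci form of a homogeneous almost-K\"ahler manifold and of his covering theorem.
His existence theorem for special almost complex structures on co-adjoint orbits is shown to be false as stated.
It is proved unchanged for groups with no factor of Hermitian type, and it is replaced by a necessary and sufficient condition for all semi-simple groups.
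The positive results rest on two traces and one average, and use no root theory.
\end{abstract}

\section{Introduction}

The purpose of this note is to give short proofs of the main results of Della Vedova \cite{DV} on special almost complex structures.
A compatible almost complex structure $J$ on a symplectic manifold $(M,\omega)$ is \emph{special} if its Chern-Ricci form satisfies $\rho=\lambda\omega$ for a real constant $\lambda$.
This almost-K\"ahler version of the K\"ahler-Einstein equation appears in the survey of Apostolov and Dr\u aghici \cite[Section 7]{AD}.
It can be solved only if $4\pi c_1=\lambda[\omega]$.

Suppose that a connected Lie group $G$ acts transitively on $M$, preserving $\omega$ and $J$, and let $K$ be the isotropy group of a point $x$.
Write $X_x$ for the tangent vector generated by $X\in\mathfrak g$, so that $T_xM=\mathfrak g/\mathfrak k$.
The first result is the formula of \cite[Theorem 14 and Corollary 15]{DV} (cfr.\ subsection \ref{subsec::ricci}).\footnote{Numbering and comments refer to the arXiv version of \cite{DV} of June 2017.}

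\begin{thm}\label{thm::ricci}
Let $H:\mathfrak g\to\mathfrak g$ be any linear map such that $(HX)_x=JX_x$.
For each $X\in\mathfrak g$, the operator $\ad_{HX}-H\ad_X$ induces an endomorphism of $\mathfrak g/\mathfrak k$.
Its trace $\zeta(X)$ defines a $K$-invariant linear form on $\mathfrak g$, and
\[
\rho(X,Y)_x=\zeta([X,Y]_{\mathfrak g}).
\]
\end{thm}

The covering theorem \cite[Theorem 2]{DV} is a quick consequence (cfr.\ subsection \ref{subsec::orbits}).

\begin{thm}\label{thm::covering}
If a homogeneous compatible almost complex structure on $(M,\omega)$ satisfies $\rho=\lambda\omega$ with $\lambda\neq0$, then $M$ covers a co-adjoint orbit, and the covering map pulls the canonical symplectic form back to $\omega$.
\end{thm}

Our main concern is the converse, \cite[Theorem 3]{DV}.
It deals with a co-adjoint orbit of a connected semi-simple group whose isotropy is compact and contains no non-discrete normal subgroup, and it asserts that $4\pi c_1=\lambda[\omega]$ implies the existence of a homogeneous special structure.
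\emph{In this generality the assertion is false.}
The orbit $S^2\times H^2$ of $SO(3)\times PSL(2,\mathbf R)$ satisfies all the hypotheses, but it has no special structure that is homogeneous under any group (cfr.\ proposition \ref{prop::counter}).

What is missing is one scalar equation for each factor of Hermitian type.
The following theorem gives the exact statement (cfr.\ subsection \ref{subsec::orbits}).

\begin{thm}\label{thm::main}
Let $G$ be a connected semi-simple Lie group, and let $(M,\omega)$ be the co-adjoint orbit of an element $\theta\in\mathfrak g^*$ with compact isotropy $K$.
Let $L\supset K$ be a maximal compact subgroup of $G$, and let $\mathfrak z$ be the center of its Lie algebra $\mathfrak l$.
Then $(M,\omega)$ has a $G$-invariant compatible almost complex structure $J$.
For any such $J$ and any $\lambda\in\mathbf R$ the following are equivalent:
\begin{itemize}
\item[(a)] $\rho=\lambda\omega$;
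\item[(b)] $4\pi c_1=\lambda[\omega]$ in $H^2_{dR}(M)$, and $\tr_{\mathfrak g/\mathfrak k}(J\ad_Z)=-\lambda\theta(Z)$ for all $Z\in\mathfrak z$.
\end{itemize}
If $\Gamma\subset G$ is a torsion-free co-compact discrete subgroup, they are also equivalent to
\begin{itemize}
\item[(c)] $4\pi c_1=\lambda[\omega]$ in $H^2_{dR}(\Gamma\backslash M)$.
\end{itemize}
\end{thm}

One has $\mathfrak z=0$ exactly when no simple ideal of $\mathfrak g$ is of non-compact Hermitian type.
For these groups the second half of (b) is empty, and we obtain \cite[Theorem 3]{DV} as stated.
By (c), the statement holds for every $G$ if its hypothesis is imposed on a compact quotient.

Theorem \ref{thm::ricci} is due to Koszul \cite{Koszul} for integrable $J$, and to Vezzoni \cite[Proposition 4.1]{Vezzoni} for Lie groups.
Its proof in \cite{DV} computes in turn the Levi-Civita connection, the derivative of $J$, the Nijenhuis tensor and the Chern connection.
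Alekseevsky and Podest\`a \cite[Section 3]{AP} observed that $\rho$ is the trace of $J$ times a Nomizu operator, and evaluated this trace on root vectors for semi-simple $G$.
We take their observation as our first step.
The second step evaluates the trace for arbitrary $G$ from the torsion alone, so that the connection is never computed.

The papers \cite{AP,DVG,Gatti} study the equation $\rho=\lambda\omega$ on semi-simple orbits through root systems.
The passage from cohomology classes to forms is attempted in \cite{DV} by pulling back to $G$ and restricting to $K$.
We keep the pull-back and then average a primitive, a device that goes back to Chevalley and Eilenberg \cite{CE}.
We need no adapted basis, no connectedness of $K$ and no knowledge of the cohomology of $K$.
To our knowledge, the counterexample and criterion (b) have not been recorded before.

\bigskip

Section \ref{sec::special} fixes conventions and section \ref{sec::homogeneous} proves theorem \ref{thm::ricci}.
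Section \ref{sec::applications} contains the proofs of theorems \ref{thm::covering} and \ref{thm::main}, the counterexample, and a short computation for period domains.

\section{Special compatible almost complex structures}\label{sec::special}

We collect the standard facts that will be used; see for instance \cite{AD}.
All manifolds are connected.
An almost complex structure $J$ is compatible with $\omega$ when $g(X,Y)=\omega(X,JY)$ is a Riemannian metric.
Its Chern connection $\nabla$ is the unique metric connection whose torsion is the Nijenhuis tensor $N$, suitably normalized.
It satisfies $\nabla J=0$, and by uniqueness it is preserved by every diffeomorphism preserving $\omega$ and $J$.
About the torsion we only need that
\begin{equation}\label{eq::antilinear}
N(JX,Y)=N(X,JY)=-JN(X,Y).
\end{equation}
The curvature and the Chern-Ricci form are
\[
R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]},\qquad \rho(X,Y)=\tr(JR(X,Y)),
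\]
with real traces.
The form $\rho$ is closed and represents $4\pi c_1$, a class that does not depend on $J$.
On a surface of Gaussian curvature $\kappa$ one has $\rho=2\kappa\omega$.

\section{Homogeneous symplectic manifolds}\label{sec::homogeneous}

\subsection{General setup}

Let $G$ act transitively on $M$, preserving $\omega$ and $J$.
An element of $\mathfrak g$ and the vector field it generates are denoted by the same letter.
The bracket of $\mathfrak g$ and that of vector fields are related by $[X,Y]_{\mathfrak g}=-[X,Y]$.

Following Nomizu \cite{Nomizu} and Kostant \cite{Kostant1955}, for $X\in\mathfrak g$ put
\[
A_X=\nabla_X-\mathcal L_X,
\]
where $\mathcal L_X$ is the Lie derivative.
The two derivations on the right agree on functions, and both annihilate $g$ and $J$.
So $A_X$ is a field of skew-symmetric endomorphisms of $TM$ that commute with $J$.
Invariance of $\nabla$ gives $[\mathcal L_X,\nabla_Y]=\nabla_{[X,Y]}$.
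Substituting $\nabla_X=A_X+\mathcal L_X$ in the definitions of curvature and torsion, we get for $X,Y\in\mathfrak g$
\begin{align}
R(X,Y)&=[A_X,A_Y]-A_{[X,Y]_{\mathfrak g}},\label{eq::R}\\
N(X,Y)&=A_XY-A_YX-[X,Y]_{\mathfrak g}.\label{eq::N}
\end{align}

\subsection{Chern-Ricci form}\label{subsec::ricci}

\begin{proof}[Proof of theorem \ref{thm::ricci}]
Everything is evaluated at $x$.
Define $\zeta(X)=-\tr(JA_X)$.
This form is $K$-invariant, because $k\in K$ commutes with $J$ and conjugates $A_X$ to $A_{\Ad_kX}$.
The operator $J[A_X,A_Y]=[JA_X,A_Y]$ is a commutator, so it has no trace.
Hence \eqref{eq::R} gives $\rho(X,Y)=\zeta([X,Y]_{\mathfrak g})$.

To compute $\zeta$, subtract $J$ times \eqref{eq::N} from the same identity for the pair $HX,Y$.
The terms in $A_Y$ cancel, since $A_Y$ commutes with $J$.
By \eqref{eq::antilinear} we are left with
\[
-2JN(X,Y)=(A_{HX}-JA_X)Y-(\ad_{HX}-H\ad_X)Y.
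\]
In particular the last term depends only on $Y_x$.
Now take the trace in $Y_x$.
The left side is $J$-antilinear in $Y_x$ and $A_{HX}$ is skew-symmetric, so both contribute zero.
Therefore $\zeta(X)=\tr_{\mathfrak g/\mathfrak k}(\ad_{HX}-H\ad_X)$.
\end{proof}

In \cite{DV} the map $H$ is chosen to commute with $\Ad_K$.
Then $\ad_{HX}-H\ad_X$ vanishes on $\mathfrak k$, so its trace can equally be taken over $\mathfrak g$, as is done there.

If $Z\in\mathfrak k$, then $Z_x=0$, so $A_Z$ acts on $T_xM=\mathfrak g/\mathfrak k$ as $\ad_Z$.
Thus
\begin{equation}\label{eq::zetak}
\zeta(Z)=-\tr_{\mathfrak g/\mathfrak k}(J\ad_Z)\qquad\text{for } Z\in\mathfrak k.
\end{equation}

\section{Applications}\label{sec::applications}

\subsection{Co-adjoint orbits}\label{subsec::orbits}

The canonical symplectic form on the orbit of $\theta\in\mathfrak g^*$ is the invariant form with $\omega(X,Y)_\theta=\theta([X,Y]_{\mathfrak g})$.
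Once theorem \ref{thm::ricci} is known, the covering theorem follows by the usual moment map argument \cite{Kostant1970}, as in \cite{DV}.

\begin{proof}[Proof of theorem \ref{thm::covering}]
The form $\theta=\zeta/\lambda$ satisfies $\omega(X,Y)_x=\theta([X,Y]_{\mathfrak g})$, and its stabilizer $K'$ contains $K$.
An element $X$ lies in $\mathfrak k'$ exactly when $\omega(X,\cdot)_x=0$, that is, when $X\in\mathfrak k$.
So $K$ is open in $K'$, and $G/K\to G/K'$ is an equivariant covering of the orbit of $\theta$.
The pull-back of the canonical form equals $\omega$ at $x$, hence everywhere.
\end{proof}

Now let $G$, $M$, $K$ and $L$ be as in theorem \ref{thm::main}, with base point $x=\theta$.
Write $\theta=B(V,\cdot)$, where $B$ is the Killing form.
Then $\mathfrak k=\ker\ad_V$.
In particular $V\in\mathfrak k\subset\mathfrak l$, and therefore $\mathfrak z\subset\mathfrak k$.
Given an invariant compatible $J$ and a real number $\lambda$, put
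\[
\alpha=\rho-\lambda\omega,\qquad \varphi=\zeta-\lambda\theta\in\mathfrak g^*.
\]
The two-form $\alpha$ is $G$-invariant, and by theorem \ref{thm::ricci}
\begin{equation}\label{eq::alpha}
\alpha(X,Y)_x=\varphi([X,Y]_{\mathfrak g}).
\end{equation}

\begin{lem}\label{lem::k}
One has $\alpha=0$ if and only if $\varphi$ vanishes on $\mathfrak k$.
\end{lem}
\begin{proof}
If $\alpha=0$, then $\varphi$ vanishes on $[\mathfrak g,\mathfrak g]=\mathfrak g$.
For the converse, note that $\ad_V$ is skew-symmetric for a $K$-invariant scalar product on $\mathfrak g$, so that $\mathfrak g=\mathfrak k\oplus[V,\mathfrak g]$.
The form $\varphi$ vanishes on the second summand by \eqref{eq::alpha}, because $V_x=0$.
If it vanishes on the first as well, then $\varphi=0$ and $\alpha=0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm::main}]
The existence of $J$ is the standard polar decomposition.
Choose a $K$-invariant scalar product $h$ on $T_xM$ and write $\omega_x=h(S\cdot,\cdot)$.
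Then $S(-S^2)^{-1/2}$ is a $K$-invariant compatible complex structure on $T_xM$, and it extends to $M$ by the action of $G$.

By \eqref{eq::zetak}, the second half of (b) says that $\varphi$ vanishes on $\mathfrak z$.
Hence (a) implies (b), by lemma \ref{lem::k}, and it clearly implies (c).

Assume (b), and write $\alpha=d\beta$.
Let $\pi:G\to M$ be the projection and let $\tilde X$ be the left-invariant vector field on $G$ defined by $X\in\mathfrak g$.
The function $f_X=\pi^*\beta(\tilde X)$ vanishes identically when $X\in\mathfrak k$, since $\tilde X$ is then tangent to the fibers of $\pi$.
As $\pi^*\alpha=d\pi^*\beta$ is left-invariant, \eqref{eq::alpha} gives the following identity on $G$:
\begin{equation}\label{eq::average}
\varphi([X,Y]_{\mathfrak g})=\tilde Xf_Y-\tilde Yf_X-f_{[X,Y]_{\mathfrak g}}.
\end{equation}
Take $X,Y\in\mathfrak l$ and average over $L$ with its Haar probability measure.
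The flows of $\tilde X$ and $\tilde Y$ are right translations by elements of $L$, so the first two terms on the right have mean zero.
Therefore the linear form
\[
\psi(X)=\varphi(X)+\int_Lf_X,\qquad X\in\mathfrak l,
\]
vanishes on $[\mathfrak l,\mathfrak l]$.
It agrees with $\varphi$ on $\mathfrak k$, so it also vanishes on $\mathfrak z$.
Since $\mathfrak l=\mathfrak z\oplus[\mathfrak l,\mathfrak l]$, we get $\psi=0$.
Thus $\varphi$ vanishes on $\mathfrak k$, and (a) follows from lemma \ref{lem::k}.

If (c) holds, we can choose $\beta$ to be $\Gamma$-invariant, and \eqref{eq::average} descends to the compact manifold $\Gamma\backslash G$.
As $G$ is unimodular, this manifold has a probability measure invariant under right translations.
Averaging over it instead of $L$, we obtain a linear form $\psi$ on $\mathfrak g$ that agrees with $\varphi$ on $\mathfrak k$ and vanishes on $[\mathfrak g,\mathfrak g]=\mathfrak g$.
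Again lemma \ref{lem::k} gives (a).
\end{proof}

\subsubsection{A counterexample}

Let $G=SO(3)\times PSL(2,\mathbf R)$.
The unit sphere $S^2$ and the hyperbolic plane $H^2$, with their area forms $\omega_1$ and $\omega_2$, are co-adjoint orbits of the two factors.
Hence $M=S^2\times H^2$, with $\omega=\omega_1+\omega_2$, is a co-adjoint orbit of $G$.
The action is effective, and the isotropy $SO(2)\times SO(2)$ is compact.

\begin{prop}\label{prop::counter}
The orbit $(M,\omega)$ satisfies $4\pi c_1=2[\omega]$, but it has no homogeneous special compatible almost complex structure.
\end{prop}
\begin{proof}
The product complex structure has $\rho=2\omega_1-2\omega_2$.
Since $\omega_2$ is exact, $4\pi c_1=2[\omega]$.
The isotropy group rotates the two tangent planes independently, so the product structure is the only $G$-invariant compatible one, and it is not special.

It remains to exclude other transitive groups.
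Let $J$ be compatible with $\omega$, and let $\mathfrak g'$ be the Lie algebra of a connected Lie group acting transitively and effectively on $(M,\omega,J)$.
By a theorem of B\'erard Bergery \cite{BB}, a simply connected homogeneous Riemannian four-manifold is either symmetric or isometric to a Lie group with a left-invariant metric.
Lie groups have $\pi_2=0$, so the metric of $J$ is symmetric.
It is thus the product of a compact symmetric space and a contractible one of non-positive curvature.
The compact factor has the homotopy type of $S^2$, so it is a round sphere $\Sigma$.
The other factor $F$ is a Euclidean or hyperbolic plane.

Now $\mathfrak g'\subset\mathfrak{so}(3)\oplus\mathfrak{isom}(F)$ projects onto $\mathfrak{so}(3)$, by transitivity.
By Levi's theorem it contains a copy of $\mathfrak{so}(3)$.
There is no such copy in $\mathfrak{isom}(F)$, so $\mathfrak g'$ contains $\mathfrak{so}(3)\oplus0$, and $J$ is invariant under the rotations of $\Sigma$.
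At each point, the tangent vectors fixed by the rotations about that point are exactly those of $TF$.
Hence $J$ preserves $TF$ and its orthogonal complement $T\Sigma$, and it is a product K\"ahler structure.
Then $\rho$ is a positive multiple of $\omega$ on $T\Sigma$ and a non-positive multiple on $TF$, so $J$ is not special.
\end{proof}

The gap in \cite{DV} lies in its Lemma 26, which claims that the center of $\mathfrak k$ injects into $H^2_{dR}(M)$.
This already fails for the hyperbolic plane.
The primitive on $G$ used in its proof is determined only up to a closed one-form, whose restriction to $K$ need not be exact.

Simple groups are affected too.
An orbit $SO(3,2)/T^2$ retracts onto a symplectic two-sphere, so $c_1$ is always a multiple of $[\omega]$.
Yet it has no $SO(3,2)$-invariant special structure, by the classification in \cite[Theorem 1.1]{AP}.

\subsubsection{Twistor spaces and period domains of weight two}

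The examples of \cite[Theorems 4 and 5]{DV} are not affected, and lemma \ref{lem::k} reduces them to one trace.
Let $G$ be the identity component of $SO(2p,q)$, and rescale $B$ to $B(X,Y)=\frac12\tr(XY)$.
Take $V=\diag(J_0,0)$, where $J_0$ is the standard complex structure of $\mathbf R^{2p}$.
Then $K=U(p)\times SO(q)$ and $[V,\mathfrak g]=\mathfrak m^+\oplus\mathfrak m^-$.
Here $\mathfrak m^+$ consists of the off-diagonal blocks, and $\mathfrak m^-$ of the elements of $\mathfrak{so}(2p)$ that anticommute with $J_0$.

With the complex structures $\ad_V$ and $\frac12\ad_V$ respectively, these are the $K$-modules $\mathbf C^p\otimes\mathbf R^q$ and $\Lambda^2\mathbf C^p$.
The form $B$ is positive on the first and negative on the second, and $\omega(X,Y)_x=B([V,X]_{\mathfrak g},Y)$.
So we obtain a compatible $J$ by taking $\ad_V$ on $\mathfrak m^+$ and $-\frac12\ad_V$ on $\mathfrak m^-$.

Let $Z\in\mathfrak k$, and let $it$ be the complex trace of its $\mathfrak u(p)$-component.
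Then $\theta(Z)=-t$, while \eqref{eq::zetak} gives $\zeta(Z)=2t\,(q-(p-1))$.
By lemma \ref{lem::k},
\[
\rho=(2p-2q-2)\,\omega .
\]
For $p=n$ and $q=1$ the orbit is the twistor space of the hyperbolic space $H^{2n}$, and $\rho=(2n-4)\omega$.
The same equations hold on the quotients by torsion-free discrete subgroups of $G$.

\begin{thebibliography}{99}

\bibitem{AP}
D.~V. Alekseevsky and F. Podest\`a, \emph{Homogeneous almost K\"ahler manifolds and the Chern-Einstein equation}, Math. Z. 296 (2020); arXiv:1811.04068.

\bibitem{AD}
V. Apostolov and T. Dr\u aghici, \emph{The curvature and the integrability of almost-K\"ahler manifolds: a survey}, Fields Inst. Commun. 35 (2003); arXiv:math/0302152.

\bibitem{BB}
L. B\'erard Bergery, \emph{Les espaces homog\`enes riemanniens de dimension 4}, in G\'eom\'etrie riemannienne en dimension 4 (S\'eminaire A. Besse), Cedic, Paris, 1981, 40--60.

\bibitem{CE}
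C. Chevalley and S. Eilenberg, \emph{Cohomology theory of Lie groups and Lie algebras}, Trans. Amer. Math. Soc. 63 (1948), 85--124.

\bibitem{DV}
A. Della Vedova, \emph{Special homogeneous almost complex structures on symplectic manifolds}, J. Symplectic Geom. 17 (2019); arXiv:1706.06401.

\bibitem{DVG}
A. Della Vedova and A. Gatti, \emph{Almost K\"ahler geometry of adjoint orbits of semisimple Lie groups}, Math. Z. 301 (2022); arXiv:1811.06958.

\bibitem{Gatti}
A. Gatti, \emph{Combinatorics of Vogan diagrams for almost-K\"ahler manifolds}, arXiv:2209.14543.

\bibitem{Kostant1955}
B. Kostant, \emph{Holonomy and the Lie algebra of infinitesimal motions of a Riemannian manifold}, Trans. Amer. Math. Soc. 80 (1955), 528--542.

\bibitem{Kostant1970}
B. Kostant, \emph{Quantization and unitary representations}, in Lecture Notes in Math. 170, Springer, 1970, 87--208.

\bibitem{Koszul}
J.-L. Koszul, \emph{Sur la forme hermitienne canonique des espaces homog\`enes complexes}, Canad. J. Math. 7 (1955), 562--576.

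\bibitem{Nomizu}
K. Nomizu, \emph{Invariant affine connections on homogeneous spaces}, Amer. J. Math. 76 (1954), 33--65.

\bibitem{Vezzoni}
L. Vezzoni, \emph{A note on canonical Ricci forms on 2-step nilmanifolds}, Proc. Amer. Math. Soc. 141 (2013); arXiv:1202.6227.

\end{thebibliography}

\end{document}
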